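\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\av}[1]{[\![#1]\!]}

\title{The range of mean curvatures of stable CMC hypersurfaces in $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gaia, Mazzeo and Miranda found properly embedded, strictly strongly stable CMC hypersurfaces in $\HH^n$, with infinitely many ends and a Schottky group of symmetries, for mean curvatures $H$ close to $n-1$. We construct such hypersurfaces for every $H\in[0,n-1)$ and, in all large dimensions, for every $H\in[0,n^{3/2}/(4\sqrt2)]$. This range is optimal up to a factor $2+o(1)$: in every dimension, a noncompact properly embedded CMC hypersurface of finite index satisfies $H^2\le (n-1)(n+3)^2/8$.
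\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to establish the two theorems below. Hypersurfaces are smooth, connected and without boundary, and $H$ is the trace of the shape operator $A$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $n\ge4$, and suppose that either
\[
0\le H\le n-1,\qquad\text{or}\qquad n\ge n_0\ \text{ and }\ 0\le H\le\frac{n^{3/2}}{4\sqrt2}.
\]
Then $\HH^n$ contains a properly embedded hypersurface of constant mean curvature $H$ which is strictly strongly stable, has infinitely many ends, and is invariant under a Schottky group.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $n\ge3$, and let $\Sigma\subset\HH^n$ be a noncompact, properly embedded hypersurface of constant mean curvature $H$ and finite index. Then
\[
H^2\le\frac{(n-1)(n+3)^2}{8}.
\]
\end{theorem}

Stability and index refer to the quadratic form
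\[
Q(f)=\int_\Sigma |\nabla f|^2-\bigl(|A|^2-(n-1)\bigr)f^2,\qquad f\in C_c^\infty(\Sigma).
\]
The hypersurface is \emph{strongly stable} if $Q\ge0$, and \emph{strictly strongly stable} if $Q(f)\ge c\int f^2$ for some $c>0$. Theorem \ref{thm:upper} covers weakly stable hypersurfaces, since they have index at most one. It assumes no bound on curvature, area or topology.

The background is as follows. In $\HH^3$, a complete noncompact stable surface with $H\ge2$ is a horosphere \cite{dS}. Gaia, Mazzeo and Miranda \cite[Theorem 1]{GMM} showed that this rigidity fails for every $n\ge4$. They proved the conclusion of Theorem \ref{thm:main} for $|H-(n-1)|<\delta_n$, with an unspecified $\delta_n>0$, and asked how large the mean curvature of a complete strongly stable hypersurface can be. Theorem \ref{thm:main} extends their interval down to $0$ and, for large $n$, up to order $n^{3/2}$. We use their theorem only for the value $H=n-1$. Theorem \ref{thm:upper} shows that $n^{3/2}$ is the correct order of growth. More precisely, the supremum of the mean curvatures of hypersurfaces as in Theorem \ref{thm:main} lies, for large $n$, between
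\[
\frac{n^{3/2}}{4\sqrt2}\qquad\text{and}\qquad (2+o(1))\,\frac{n^{3/2}}{4\sqrt2}.
\]

\begin{remark}
We do not determine the sharp constant, we have not computed $n_0$, and Theorem \ref{thm:upper} does not apply to immersions. Wang \cite{W1} showed that certain tubes around totally geodesic subspaces are strongly stable. Optimizing over these tubes gives $H=(1-o(1))n^{3/2}/(3\sqrt3)$, about nine percent above the range of Theorem \ref{thm:main}, but they have only one end.
\end{remark}

\subsection{Idea of the proof}
The examples of \cite{GMM} are nearly umbilic, which keeps $H$ close to $n-1$. Ours are assembled from tubes. Write $\R^n=\R^k\oplus\R^l$ with $|k-l|\le1$, and take the tubes of mean curvature $H$ around the corresponding orthogonal subspaces $\HH^k$ and $\HH^l$. The boundary of their union has a compact concave corner and serves as a lower barrier. In high dimensions an explicit rounding of this corner is an upper barrier. Between the two we find a strictly stable, $O(k)\times O(l)$-invariant hypersurface with two ends, which we call a neck. For $H<n-1$, catenoids with a large waist play the same role. We then glue copies of the neck along a trivalent tree on which a Schottky group acts.

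For Theorem \ref{thm:upper}, an estimate for the inscribed radius shows that the area of $\Sigma$ grows no faster than the volume of $\HH^n$. A radial test function then gives $H^2\le(1+o(1))n^3/4$. To replace $4$ by $8$, we use a test function that also depends on the angle between $\Sigma$ and the radial direction.

\subsection{Related literature}
For $4\le n\le7$, Wang \cite{W1} proved upper bounds for $H$ that hold for immersions and are better than Theorem \ref{thm:upper}. See \cite{GMM,Mir} for earlier bounds in low dimensions. Wang also found two-ended strongly stable examples with $H=n-1$ \cite{W2}. For $n\ge8$ we know of no earlier upper bound that is free of curvature or growth assumptions.

Ilias, Nelli and Soret \cite{INS} compared the area growth of a properly embedded CMC hypersurface of bounded curvature with the ambient volume growth. Together with Brooks's estimate \cite{Br}, this gives $H^2\le(n-1)^2(n+3)/4$ when $|A|$ is bounded. In Euclidean space, Niu \cite{Niu} recently removed the curvature assumption, using the two-point method of Andrews and Brendle \cite{An,Bre}; see \cite{AHLW} for that method in space forms. Lemmas \ref{lem:area} and \ref{lem:twopoint} are the hyperbolic version of Niu's argument. What is new in Theorem \ref{thm:upper} is the test function, which improves the bound by an asymptotic factor $\sqrt2$ even when $|A|$ is bounded.

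The catenoids below are classical \cite{dCD}, and the stability of minimal catenoids with a large waist is known \cite{dCD,BS}. The reduction of the $O(k)\times O(l)$-invariant problem to an ordinary differential equation follows Hsiang \cite{Hs}, and the gluing follows the usual pattern of such constructions \cite{Ka}. The idea of using Schottky groups in this problem is from \cite{GMM}.

\section{Technical setup}

Put $d=n-1$. If $\nu$ is the unit normal, then $A=\nabla\nu$, so geodesic spheres have $H>0$ for the outward normal. The Jacobi operator is $L=\Delta+|A|^2-d$, and a normal variation $f\nu$ changes $H$ by $-Lf$ to first order. The substitution $f=u\varphi$ gives the standard criterion
\begin{equation}\label{eq:barta}
u>0\ \text{ and }\ Lu\le-cu\ \text{ weakly}\quad\Longrightarrow\quad Q(f)\ge c\int f^2 .
\end{equation}

Let $C\subset\HH^n$ be totally geodesic of dimension $k$, where $2\le k\le d$, and put $q=d-k$. A \emph{model} with \emph{core} $C$ is the following homogeneous hypersurface $T$, oriented away from $C$. If $q\ge1$, it is the tube of some radius $r>0$ around $C$. If $q=0$, it is the equidistant at some distance $r\ge0$ on one side of $C$, and the terms containing $q$ below are omitted. The mean curvature of $T$ is $k\tanh r+q\coth r$.

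Given a base point in $C$, let $s$ be the distance from it to the projection of a point of $T$ onto $C$. On functions of $s$,
\[
L=\cosh^{-2}r\,\bigl(\partial_s^2+(k-1)\coth s\,\partial_s+\lambda\bigr),\qquad \lambda=q\coth^2r-k .
\]
We attach to $T$ the polynomial $P(\beta)=\beta^2-(k-1)\beta+\lambda$.

A \emph{neck} is a properly embedded, strictly strongly stable CMC hypersurface $N$ for which there are two models $T_1,T_2$ of the same mean curvature, with cores $C_i$ and base points $o_i\in C_i$, such that:
\begin{enumerate}
\item the ideal boundaries of $C_1$ and $C_2$ are disjoint;
\item outside a compact set, $N$ is the disjoint union of two normal graphs, with matching orientations, of functions $w_i$ on $T_i\cap\{s>\rho\}$, and $|\nabla^jw_i|\le K_je^{-\alpha_is}$ for all $j\ge0$;
\item $P_i(\beta_i)<0$ for some $\beta_i\in(0,2\alpha_i)$.
\end{enumerate}

\begin{lemma}\label{lem:weight}
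On a neck there is a smooth function $u>0$ with $Lu\le-cu$ for some $c>0$, such that $u$ is comparable to $e^{-\beta_is}$ on the $i$-th end and $|\nabla^ju|\le K_ju$ for all $j$.
\end{lemma}
\begin{proof}
Let $\psi>0$ be smooth and equal to $e^{-\beta_is}$ on the $i$-th end. For small $c>0$ we have $Q(f)\ge2c\int f^2$, and $(L+c)\psi\le0$ outside a compact set. Choose $g\in C_c^\infty(N)$ with $g\ge\max\{0,(L+c)\psi\}$. Solve $-(L+c)v=g$ with zero boundary values on an exhaustion of $N$. The solutions are nonnegative and bounded in $W^{1,2}$, hence locally bounded. By the maximum principle on the ends, they are bounded by a fixed multiple of $\psi$. If $v$ is their limit, then $u=\psi+v$ has the required properties, the derivative bounds being Schauder estimates.
\end{proof}

\subsection{A family of Schottky groups}\label{ssec:groups}
Fix a neck $N$ and, for $i=1,2$, a geodesic of $C_i$ through $o_i$. Let $\mathsf a$ and $\mathsf b$ be the translations of $\HH^n$ of length $R$ along these geodesics. They preserve $T_1$ and $T_2$ respectively. Set
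\[
\gamma_j=\mathsf a^j\mathsf b^{-j}\quad(j=-1,0,1),\qquad \Gamma=\langle\gamma_1,\gamma_{-1}\rangle .
\]
Let $\mathcal T$ be the graph with vertex set $\Gamma\times\{1,2\}$ and with an edge $(\gamma,j)$ joining $(\gamma,1)$ to $(\gamma\gamma_j,2)$ for each $\gamma\in\Gamma$ and $j\in\{-1,0,1\}$. The vertex $v=(\gamma,i)$ carries the model $T_v=\gamma T_i$, with core $C_v=\gamma C_i$. The edge $e=(\gamma,j)$ carries the neck $N_e=\gamma\mathsf a^jN$ and the point $p_e=\gamma\mathsf a^jo_1$.

Since $\gamma\mathsf a^j=\gamma\gamma_j\mathsf b^j$, the models of $N_e$ are those carried by the endpoints of $e$. For the same reason, the three necks at a vertex $v$ have base points in $C_v$ at mutual distance at least $R$.

\begin{lemma}\label{lem:tree}
For large $R$, the group $\Gamma$ is a Schottky group of rank two and $\mathcal T$ is a trivalent tree. There is $K$, independent of $R$, such that if $e_1,\dots,e_m$ is the path from $v$ to $v'\neq v$, then
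\[
\dist(x,x')\ge\dist(x,p_{e_1})+\dist(p_{e_m},x')+(m-1)(R-K)-K\qquad(x\in C_v,\ x'\in C_{v'}).
\]
\end{lemma}
\begin{proof}
Let $a_\pm$ and $b_\pm$ be the attracting and repelling ideal points of $\mathsf a$ and $\mathsf b$. These four points are distinct. Choose a hyperplane separating $a_-$ from $b_-$. Let $D$ be the closed half-space on the side of $b_-$, and $D'$ the other one. As $R\to\infty$, the half-spaces $\mathsf aD$ and $\mathsf bD'$ shrink to $a_+$ and $b_+$, and $\gamma_1$ maps the exterior of $\mathsf bD'$ onto the interior of $\mathsf aD$. Likewise $\gamma_{-1}$ pairs two half-spaces that shrink to $a_-$ and $b_-$. For large $R$ the four half-spaces are disjoint, so $\Gamma$ is a Schottky group, freely generated by $\gamma_{\pm1}$. Thus $\mathcal T$ is the universal cover of the graph with two vertices joined by three edges.

Put $x_0=x$, $x_i=p_{e_i}$ and $x_{m+1}=x'$. Because $C_1$ and $C_2$ have disjoint ideal boundaries, the Gromov products $(x_{i-1}|x_{i+1})_{x_i}$ are bounded by a constant $K_0$ independent of $R$. Also $\dist(x_{i-1},x_i)\ge R-2\dist(o_1,o_2)$ for $2\le i\le m$. Let $K_1$ be the hyperbolicity constant of $\HH^n$. We claim that $(x_0|x_{i+1})_{x_i}\le K_0+K_1$ for $1\le i\le m$. This holds for $i=1$. If it holds for $i-1$, then
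\[
(x_0|x_{i-1})_{x_i}=\dist(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}>K_0+K_1
\]
for large $R$, and the four-point condition gives the claim for $i$. Hence
\[
\dist(x_0,x_{i+1})\ge\dist(x_0,x_i)+\dist(x_i,x_{i+1})-2(K_0+K_1),
\]
and we sum over $i$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Construction of necks}

\begin{proposition}\label{prop:catenoid}
For $n\ge3$ and $0\le H<d$ there is a neck of mean curvature $H$.
\end{proposition}
\begin{proof}
Write the metric as $d\rho^2+\cosh^2\rho\,dh^2+\sinh^2\rho\,g_{S^{d-1}}$, and put $t=H/d$. On a rotational hypersurface, with $v=\langle\nu,\partial_\rho\rangle$, the CMC equation reads
\[
(v\cosh\rho\,\sinh^{d-1}\rho)'=H\cosh\rho\,\sinh^{d-1}\rho .
\]
The solution with $v(\rho_0)=1$, and the corresponding profile $h=\pm h(\rho)$ for $\rho\ge\rho_0$, are
\[
v=t\tanh\rho+(1-t\tanh\rho_0)\frac{\cosh\rho_0\,\sinh^{d-1}\rho_0}{\cosh\rho\,\sinh^{d-1}\rho},\qquad
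h(\rho)=\int_{\rho_0}^\rho\frac{v\,d\rho}{\cosh\rho\,\sqrt{1-v^2}} .
\]
Put $\epsilon=e^{-2\rho_0}$ and $\xi=e^{\rho_0-\rho}$. Then $v$ is a smooth function of $(\epsilon,\xi)\in[0,\epsilon_0]\times[0,1]$, equal to $t+(1-t)\xi^d$ at $\epsilon=0$ and to $1$ at $\xi=1$. For small $\epsilon_0$, the function $(1-v)/(1-\xi)$ is therefore smooth and positive on this rectangle. So is $v$ if $t>0$, and so is $v/\xi^d$ if $t=0$.

Consequently, for large $\rho_0$ we obtain a smooth, properly embedded catenoid, and $h(\rho)$ tends to a limit $h_\infty>0$. The solution $v=t\tanh\rho$ describes the equidistants of the hyperplanes $\{h=\pm h_\infty\}$, whose ideal boundaries are disjoint. The ends of the catenoid are graphs over these equidistants with $\alpha_i=d$. We can take $\beta_i=1$, since $P(1)=2-2d<0$.

It remains to prove strict stability. The integrand defining $h$ is the product of $e^{-\rho_0}$, a function of $\xi$, and a smooth positive function of $(\epsilon,\xi)$. At fixed $\xi$ its logarithmic derivative in $\rho_0$ is $-1+O(\epsilon)$, so $\partial_{\rho_0}h\le-h/2$ for large $\rho_0$. Varying $\rho_0$ thus gives the Jacobi field
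\[
J=v-\sqrt{1-v^2}\,\cosh\rho\ \partial_{\rho_0}h,
\]
which is positive and tends to infinity on the ends. Hence $Q\ge0$. Applying \eqref{eq:barta} to $e^{-s}$ on the ends shows that the essential spectrum of $-L$ is positive. If $0$ were in the spectrum, there would be an $L^2$ Jacobi field $\varphi\ne0$, and $\int J^2|\nabla(\varphi/J)|^2\le Q(\varphi)=0$. This is impossible because $J\notin L^2$.
\end{proof}

\begin{proposition}\label{prop:neck}
For $n\ge n_0$ and $d<H\le n^{3/2}/(4\sqrt2)$ there is a neck of mean curvature $H$.
\end{proposition}
\begin{proof}
Let $k+l=n$ with $|k-l|\le1$, and put $p=k-1$ and $q=l-1$. Use coordinates $(z_0,z',z'')\in\R\times\R^k\times\R^l$ on the hyperboloid. A function $U(\tau)$ defines the embedded hypersurface
\[
N_U=\{\log|z'|=U(\tau),\ \log|z''|=U(\tau)-\tau\},
\]
which we orient toward increasing $U$. Set
\[
x=e^{-2U},\qquad y=e^{2\tau-2U},\qquad a=U',\qquad b=1-a,\qquad D=1+b^2x+a^2y .
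\]
By Lemma \ref{lem:mc}, $N_U$ has mean curvature $H$ exactly when
\begin{equation}\label{eq:ode}
U''=f(\tau,U,U'):=-ab+\frac{D\,\bigl(d+pbx+qay-H\sqrt D\bigr)}{x+y+xy}.
\end{equation}

\smallskip\noindent\emph{Step 1: the tubes and the barriers.}
The convex function $y\mapsto d+qy-H\sqrt{1+y}$ is negative at $0$, so it has exactly one positive zero $y_*$. Define $x_*$ in the same way, with $p$ in place of $q$. The solutions
\[
U_1=\tau-\tfrac12\log y_*,\qquad U_2=-\tfrac12\log x_*
\]
of \eqref{eq:ode} describe tubes $T_1,T_2$ around $C_1=\{z''=0\}$ and $C_2=\{z'=0\}$. These cores have disjoint ideal boundaries.

For $T_1$ put $t=\coth r=\sqrt{1+y_*}$, so that $H=k/t+qt$ and $\lambda=qt^2-k$. The derivative of the convex function above at $y_*$ is $\lambda/(2t^2)$, so $\lambda>0$. From $H^2\ge q^2t^2+2kq$ we get $\lambda\le H^2/q-3k$. With $M=n/4$ it follows that
\begin{equation}\label{eq:P}
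P_1(M)\le\frac{n^2}{16}-\frac{n(n-3)}8+\frac{n^3}{16(n-3)}-\frac{3(n-1)}2=-\frac{15n}{16}+O(1)<0 .
\end{equation}
The same holds for $T_2$. So $P_i$ has two positive roots, one on each side of $M$. Fix $\sigma>M$ with $P_1(\sigma)<0$ and $P_2(\sigma)<0$, and define
\begin{equation}\label{eq:barriers}
U_-=\max\{U_1,U_2\},\qquad U_+=\frac1M\log\bigl(e^{MU_1}+e^{MU_2}\bigr)>U_- .
\end{equation}
Then $U_-$ is a lower solution of \eqref{eq:ode}. By Lemma \ref{lem:barrier}, $U_+$ is an upper solution, that is, $U_+''\le f(\tau,U_+,U_+')$. If $U>U_-$, then $x<x_*$ and $y<y_*$, so
\begin{equation}\label{eq:sign}
f(\tau,U,0)<0\quad\text{and}\quad f(\tau,U,1)<0\qquad\text{whenever }U>U_-(\tau).
\end{equation}

\smallskip\noindent\emph{Step 2: a boundary value problem.}
For large $S$, consider the boundary operators
\[
B_1U=\bigl((U-U_1)'+\sigma(U-U_1)\bigr)(S),\qquad B_2U=\bigl(-(U-U_2)'+\sigma(U-U_2)\bigr)(-S).
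\]
We have $B_iU_-=0$ and, because $\sigma>M$, $0<B_iU_+=O(e^{-MS})$. Let $\tilde f=\chi(U')f$, where $\chi$ is a smooth compactly supported cutoff equal to $1$ on $[-1,2]$. Then $\tilde f$ is bounded between the barriers. The method of lower and upper solutions \cite[Chapter II]{DH} shows that, for any $c_i\in(0,B_iU_+)$, the problem
\begin{equation}\label{eq:bvp}
U''=\tilde f(\tau,U,U')\ \text{ on }[-S,S],\qquad B_1U=c_1,\qquad B_2U=c_2
\end{equation}
has a solution with $U_-\le U\le U_+$. By Sard's theorem, we may choose $(c_1,c_2)$ to be a regular value of the map sending the initial data of a solution to $(B_1U,B_2U)$. The solutions of \eqref{eq:bvp} between the barriers form a compact set. Let $U$ be one that minimizes $\int_{-S}^SU$.

We have $U>U_-$. Indeed, an interior contact with $U_i$ would force $U\equiv U_i$, and a contact at an endpoint is excluded by $c_i>0$. The barriers and the boundary conditions show that $U-U_1$ and its derivative are $O(e^{-MS})$ at $S$, and likewise for $U-U_2$ at $-S$. In particular, $U'(-S)<1$ and $U'(S)>0$. By \eqref{eq:sign}, $U'$ can cross the values $0$ and $1$ only downward. Hence $0<U'<1$, and $U$ solves \eqref{eq:ode}.

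Let $\mathcal L=\partial_\tau^2-f_a\partial_\tau-f_U$ be the linearization at $U$. Let $\varphi>0$ be its principal eigenfunction for the conditions $\pm\varphi'+\sigma\varphi=0$ at $\pm S$, with $\mathcal L\varphi=-\Lambda\varphi$. Since $(c_1,c_2)$ is a regular value, $\Lambda\neq0$. If $\Lambda<0$, then for small $\varepsilon>0$ the function $U-\varepsilon\varphi$ is an upper solution of \eqref{eq:bvp} lying above $U_-$. This gives a smaller solution, contrary to the choice of $U$. Thus $\Lambda>0$.

\smallskip\noindent\emph{Step 3: the ends.}
For $\omega=U-U_1$, equation \eqref{eq:ode} has the form $\omega''=G(e^{-2\tau},\omega,\omega')$, where $G$ is smooth near the origin and $G(\cdot,0,0)=0$. Differentiating $f$ at $x=0$, $y=y_*$, $a=1$ gives $f_a=1-k$ and $f_U=-\lambda$. So the limiting linear equation is
\[
\omega''+(k-1)\omega'+\lambda\omega=0,
\]
whose solutions decay at the rates given by the roots of $P_1$. If $S$ is large, the solution $\omega$ therefore extends to $[S,\infty)$ and stays uniformly small. It decays, with all its derivatives, like $O(e^{-\alpha_1\tau})$ for any $\alpha_1$ below the smaller root of $P_1$. On this end $\tau=s+O(1)$. Taking $\alpha_1$ slightly below that root and $\beta_1$ slightly above it gives conditions (2) and (3) in the definition of a neck. The other end is treated in the same way.

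Finally, extend $\varphi$ to a $C^1$ function on $\R$ by multiples of $e^{-\sigma|\tau|}$. Since $P_i(\sigma)<0$ and $\Lambda>0$, we have $\mathcal L\varphi\le-c\varphi$ for some $c>0$, provided $S$ was chosen large. The variation $U+\varepsilon\varphi$ has normal speed $u=\varphi/\sqrt D$, so Lemma \ref{lem:mc} gives
\[
Lu=\frac{x+y+xy}{D^{3/2}}\,\mathcal L\varphi\le-c\,\frac{x+y+xy}{D}\,u .
\]
The last fraction is positive and has positive limits at both ends. By \eqref{eq:barta}, $N_U$ is strictly strongly stable.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
If there is a neck of mean curvature $H$, then the conclusion of Theorem \ref{thm:main} holds for $H$.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{ssec:groups}. Fix $\rho$ so large that the functions $w_i$ are small on $\{s\ge\rho\}$. Below, constants are independent of $R$, and $o(1)$ refers to $R\to\infty$.

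\smallskip\noindent\emph{Step 1: the approximate solution.}
Fix a vertex $v$ and number its edges $1,2,3$. For the $j$-th neck, let $s_j$ be the function $s$ on $T_v$, let $w_j$ be the graph function, and let $u_j$ be the weight of Lemma \ref{lem:weight}. Both $w_j$ and $u_j$ are regarded as functions on $T_v\cap\{s_j\ge\rho\}$. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\rho+1]$ and equals $1$ on $[\rho+2,\infty)$, and let $\chi_j=\prod_{i\ne j}\chi(s_i)$. Over $T_v\cap\{\min_js_j\ge\rho\}$, take the normal graph of $\sum_j\chi_jw_j$, with the weight $u_R=\sum_j\chi_ju_j$.

Where $s_j\le\rho+1$, the graph and the weight are those of the $j$-th neck. Adding the compact middle parts of all the necks therefore produces a smooth $\Gamma$-invariant hypersurface $\Sigma_R$ with a bounded $\Gamma$-invariant weight $u_R$, and $|\nabla^ju_R|\le K_ju_R$.

By Lemma \ref{lem:tree}, the family of pieces is locally finite. Moreover, pieces belonging to different vertices can come within distance $1$ of each other only if the vertices share an edge $e$, and only within a fixed distance of $p_e$. In that region $\Sigma_R$ converges smoothly to $N_e$. So $\Sigma_R$ is properly embedded, with uniformly bounded geometry and a tubular neighborhood of uniform width. Removing the middle parts of $m$ necks leaves $m+1$ unbounded components, so $\Sigma_R$ has infinitely many ends.

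\smallskip\noindent\emph{Step 2: estimates.}
Let $H_R$ and $L_R$ be the mean curvature and the Jacobi operator of $\Sigma_R$. We claim that
\begin{equation}\label{eq:errors}
|H_R-H|+|\nabla H_R|=o(1)\,u_R,\qquad L_Ru_R\le-\tfrac c2u_R .
\end{equation}
This is clear on the middle parts. At a point over $T_v$, let $\alpha,\beta$ be the exponents of that model, and number the edges so that $s_1\le s_2\le s_3$. Then $s_1+s_2\ge R$, and $u_R$ is comparable to $e^{-\beta s_1}$.

The mean curvature of a graph is a smooth function of its $2$-jet, and it equals $H$ for the zero function and for each $w_j$. Hence $H_R-H$ and its gradient are $O(e^{-\alpha(s_1+s_2)})$. This is also true where the cutoffs act, because $s_1$ is bounded there. The first claim follows from
\[
\alpha(s_1+s_2)-\beta s_1\ge(\alpha-\beta/2)R .
\]
Similarly, $L_R(\chi_ju_j)$ differs from the Jacobi operator of the $j$-th neck applied to $u_j$ by
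\[
O\Bigl(\sum_{i\ne j}e^{-\alpha s_i-\beta s_j}\Bigr).
\]
Each term is $o(1)e^{-\beta s_1}$, since either $s_i\ge R/4$, or else $i=1$ and $s_j-s_1\ge R/2$. This proves the second claim.

\smallskip\noindent\emph{Step 3: the exact solution.}
Let $\|\phi\|_j=\sup_pu_R(p)^{-1}\|\phi\|_{C^{j,1/2}(B_1(p))}$. For $g\ge0$ with $\|g\|_0<\infty$, solve $-L_R\phi=g$ with zero boundary values on an exhaustion. By \eqref{eq:errors} and the maximum principle, the solutions increase to a limit $\mathcal Gg\le(2/c)\|g\|_0u_R$, which does not depend on the exhaustion. Extended by linearity, $\mathcal G$ is a right inverse of $-L_R$ that commutes with $\Gamma$. Schauder estimates give $\|\mathcal Gg\|_2\le K\|g\|_0$.

The normal graph of $\phi$ over $\Sigma_R$ has mean curvature $H_R-L_R\phi+\mathcal N(\phi)$. Since $u_R$ is bounded, for small $\phi,\phi'$ we have
\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_0\le K(\|\phi\|_2+\|\phi'\|_2)\|\phi-\phi'\|_2 .
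\]
Thus $\phi\mapsto\mathcal G(H-H_R-\mathcal N(\phi))$ is a contraction of a ball of radius $o(1)$ in the space of $\Gamma$-invariant functions. The graph $\Sigma$ of its fixed point has mean curvature $H$. It is smooth, properly embedded, $\Gamma$-invariant and diffeomorphic to $\Sigma_R$. The coefficients of its Jacobi operator differ from those of $L_R$ by $o(1)$, so $Lu_R\le-\frac c4u_R$ on $\Sigma$. Strict strong stability follows from \eqref{eq:barta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $H\ne n-1$, combine Proposition \ref{prop:glue} with Proposition \ref{prop:catenoid} or \ref{prop:neck}. The case $H=n-1$ is contained in \cite[Theorem 1]{GMM}.
\end{proof}

\subsection{The upper bound}
Let $\Sigma$ be as in Theorem \ref{thm:upper}. We may assume that $H>d$. The hypersurface separates $\HH^n$, and we let $\Omega$ be the side out of which $\nu$ points. Since the index is finite, $Q\ge0$ on functions supported outside some compact set.

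Regard $\HH^n$ as the hyperboloid in Minkowski space, and let $X$ be the position vector of $\Sigma$. Then
\begin{equation}\label{eq:position}
\Delta X=d\,X-H\nu,\qquad\Delta\nu=HX-|A|^2\nu .
\end{equation}
Define
\begin{equation}\label{eq:mu}
\mu(x)=\sup_{y\in\Sigma\setminus\{x\}}\frac{-\langle\nu(x),X(y)\rangle}{-\langle X(x),X(y)\rangle-1}.
\end{equation}
The quotient extends continuously to the blow-up of the diagonal, where its values are the normal curvatures. It is at most $\coth(\dist(x,y)/2)$. So $\mu$ is continuous and $\mu\ge\kappa_{\max}\ge H/d>1$, where $\kappa_{\max}$ is the largest principal curvature. The largest ball in $\Omega$ that is tangent to $\Sigma$ at $x$ has radius $\operatorname{arcoth}\mu(x)\ge1/\mu(x)$.

\begin{lemma}\label{lem:area}
The area of $\Sigma$ in unit balls of $\HH^n$ is uniformly bounded.
\end{lemma}
\begin{proof}
The inward normal segments of length $1/(2\mu)$ are pairwise disjoint. At distance $s$ along such a segment, the Jacobian of the normal exponential map is
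\[
\prod_i(\cosh s-\kappa_i\sinh s)\ge(1-\mu s)^d\ge2^{-d}.
\]
Hence $\int_{\Sigma\cap B_2}\mu^{-1}\le2^{d+1}\operatorname{Vol}(B_3)$ for every ball $B_2$ of radius $2$.

Let $B_2$ be disjoint from the compact set above. Let $\eta$ be a cutoff for it, equal to $1$ on $B_1$ and with $|\nabla\eta|\le1$. Lemma \ref{lem:twopoint} gives $L\mu\ge(H-d)\mu^2$ weakly. Testing this with $\mu\eta^8$ and using $Q(\mu\eta^4)\ge0$, we obtain
\[
(H-d)\int\mu^3\eta^8\le16\int\mu^2\eta^6\le\frac{H-d}2\int\mu^3\eta^8+K\int_{\Sigma\cap B_2}\mu^{-1}.
\]
Since $\mu>1$, this bounds the area in $B_1$. The remaining balls lie in a fixed compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\Theta=H^2/d$, so that $|A|^2\ge\Theta$. Suppose for a contradiction that $\Theta>(d+4)^2/8$.

Fix $o\in\HH^n$ and set
\[
V=-\langle X,o\rangle=\cosh\dist(o,\cdot),\qquad h=\log V,\qquad w=-\langle\nu,o\rangle/V\in(-1,1).
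\]
Then $|\nabla h|^2=1-w^2-V^{-2}$ and $|\nabla w|\le|A|+1$. From \eqref{eq:position},
\begin{equation}\label{eq:hw}
\Delta h=d-Hw-|\nabla h|^2,\qquad
\Delta w=H-|A|^2w-d\,w+Hw^2-2\nabla w\cdot\nabla h .
\end{equation}

\smallskip\noindent\emph{Step 1: averaging at infinity.}
Let
\[
\delta=\limsup_{j\to\infty}\frac1j\log\operatorname{Area}\bigl(\Sigma\cap\{|h-j|\le1\}\bigr).
\]
Lemma \ref{lem:area} gives $\delta\le d$. The monotonicity formula bounds the area of $\Sigma$ from below in unit balls centered on $\Sigma$, so $\delta\ge0$.

Following Brooks \cite{Br}, consider the functions $e^{-\varepsilon|h-j|}$ for $\varepsilon>0$. They belong to $L^2(e^{-\delta h})$, and their logarithmic gradients are at most $\varepsilon$. Along a subsequence of $j$, their squared norms are at least $e^{-\varepsilon j}$, while any fixed compact set contributes only $O(e^{-2\varepsilon j})$. Cutting off and letting $\varepsilon\to0$, we obtain compactly supported Lipschitz functions $\varphi_i$, whose supports leave every compact set, such that
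\[
\int\varphi_i^2e^{-\delta h}=1,\qquad\int|\nabla\varphi_i|^2e^{-\delta h}\to0 .
\]
Write $\av F=\int F\varphi_i^2e^{-\delta h}$. The inequality $Q(\varphi_ie^{-\delta h/2})\ge0$ gives $\av{|A|^2}\le d+\delta^2/4+o(1)$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda:=d+\frac{\delta^2}4-\Theta\ge0,\qquad\text{and hence}\qquad\delta^2>\frac{d^2}2+8 .
\end{equation}
Since $\av{|A|^2}$ is bounded, the Cauchy--Schwarz inequality shows that all the terms containing $\nabla\varphi_i$ in the next step are $o(1)$.

\smallskip\noindent\emph{Step 2: three relations.}
Let $g,\psi,\zeta$ be Lipschitz functions of $w$, and put $m=d-\delta-1$. Apply stability to $g\varphi_ie^{-\delta h/2}$. Multiply the equations \eqref{eq:hw} for $w$ and $h$ by $\psi\varphi_i^2e^{-\delta h}$ and $\zeta\varphi_i^2e^{-\delta h}$ respectively, and integrate by parts. This gives
\begin{align*}
\av{g'^2|\nabla w|^2-\delta gg'\,\nabla w\cdot\nabla h+\tfrac{\delta^2}4g^2(1-w^2)-(|A|^2-d)g^2}&\ge o(1),\\
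\av{\psi'|\nabla w|^2-(\delta+2)\psi\,\nabla w\cdot\nabla h+\psi\,(H-|A|^2w-d\,w+Hw^2)}&=o(1),\\
\av{\zeta'\,\nabla w\cdot\nabla h+\zeta\,(m-Hw+(\delta+1)w^2)}&=o(1).
\end{align*}
Suppose that $\psi'=g'^2$ and $\zeta'=(\delta+2)\psi-\delta gg'$. Subtracting the last two relations from the first removes the gradient terms and leaves $\av I\ge o(1)$, where
\[
I=\Bigl(d+\frac{\delta^2}4(1-w^2)\Bigr)g^2-|A|^2(g^2-w\psi)-\psi\,(H-d\,w+Hw^2)-\zeta\,(m-Hw+(\delta+1)w^2).
\]

\smallskip\noindent\emph{Step 3: the test function.}
For small $\varepsilon>0$, set
\[
\theta=\frac{\delta^2+8\delta+8}{4(\delta-1)},\qquad z=\Bigl(1+\frac{Hw-m}\theta\Bigr)_+,\qquad\zeta_0=\frac{\Lambda+\varepsilon}\theta,
\]
and choose
\[
g=1+z,\qquad\psi=\frac H\theta z,\qquad\zeta=\zeta_0-\delta z+z^2 .
\]
These functions satisfy the two differential relations of Step 2. We show that $I\le-\varepsilon$ everywhere, which is the desired contradiction.

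By \eqref{eq:Lambda}, $m<(\sqrt2-1)\delta<3\theta$. Hence $g^2-w\psi=1+(3-m/\theta)z>0$, and we may replace $|A|^2$ by $\Theta$. We may also discard the terms
\[
-w^2\Bigl(\frac{\delta^2}4g^2+(\delta+1)\zeta\Bigr)=-w^2\Bigl(\bigl((\tfrac\delta2+1)z-\tfrac\delta2\bigr)^2+(\delta+1)\zeta_0\Bigr)\le0 .
\]
Where $z=0$ we have $Hw-m\le-\theta$, so $I\le\Lambda-\zeta_0\theta=-\varepsilon$.

Where $z>0$, substitute $Hw=m+\theta(z-1)$ and $H^2=d\,\Theta$. The terms in $z^3$ cancel. The coefficient of $z^2$ is $\delta^2/4+2\delta+2-(\delta-1)\theta$, which vanishes. What remains is
\begin{align*}
I&\le-\varepsilon+z\Bigl(3\Lambda+\varepsilon+\delta\theta-\frac{(\delta+1+\theta)(\Theta+\theta-m)}\theta\Bigr)\\
&=-\varepsilon+z\Bigl(\varepsilon+\delta^2+4d-4\Theta-\frac{(\delta+1)(\Theta-m)}\theta\Bigr).
\end{align*}
Since $\Theta>(d+4)^2/8$ and $\delta\le d$, we have
\[
4\Theta>\frac{\delta^2}2+4d+8,\qquad\Theta-m>\frac{\delta^2+8\delta+8}8=\frac{(\delta-1)\theta}2 .
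\]
The coefficient of $z$ is therefore less than $\varepsilon-15/2$, which is negative. Thus $I\le-\varepsilon$. We conclude that $H^2\le d(d+4)^2/8$.
\end{proof}

\appendix
\section{Technical computations}

The first two lemmas use the notation of the proof of Proposition \ref{prop:neck}.

\begin{lemma}\label{lem:mc}
The mean curvature $H_U$ of $N_U$ is given by
\[
\sqrt D\,H_U=d+pbx+qay-(U''+ab)\,\frac{x+y+xy}{D}.
\]
The variation $U+\varepsilon\varphi$ has normal speed $\varphi/\sqrt D$.
\end{lemma}
\begin{proof}
Let $\ell_1=\log|z'|$ and $\ell_2=\log|z''|$, and let $g$ be the hyperbolic metric. Their gradients have Gram matrix $\left(\begin{smallmatrix}1+x&1\\1&1+y\end{smallmatrix}\right)$, with determinant $x+y+xy$. Each coordinate $z_i$ satisfies $\Hess z_i=z_ig$, so
\[
\Hess\ell_1=g-d\ell_1^2+x\,\Pi_1,\qquad\Hess\ell_2=g-d\ell_2^2+y\,\Pi_2,
\]
where $\Pi_1$ and $\Pi_2$ are the parts of $g$ along the orbits $S^p$ and $S^q$. The hypersurface is the zero set of $\Phi=\ell_1-U(\tau)$, with $\tau=\ell_1-\ell_2$. We have $|\nabla\Phi|^2=D$, which gives the normal speed, and
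\[
\Hess\Phi=b\Hess\ell_1+a\Hess\ell_2-U''\,d\tau^2 .
\]
Along the profile curve, parametrized by arclength, $\dot\ell_1=a\dot\tau$, $\dot\ell_2=-b\dot\tau$ and $\dot\tau^2=(x+y+xy)/D$. Taking the trace of $\Hess\Phi$ over $TN_U$ gives the formula.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $n\ge n_0$ and $d<H\le n^{3/2}/(4\sqrt2)$, the function $U_+$ in \eqref{eq:barriers} satisfies $H_{U_+}>H$.
\end{lemma}
\begin{proof}
All implied constants are absolute. Put $\gamma=2/M=8/n$. For $U_+$ we have $0<a<1$, $U_+''=Mab$, $x=x_*b^\gamma$ and $y=y_*a^\gamma$. We must show that
\[
F:=d+pbx+qay-H\sqrt D-(M+1)\,ab\,\frac{x+y+xy}D>0 .
\]
Interchanging $k$ and $l$ if necessary, we may assume that $b\le1/2$.

Put $c=k/t^2$, which is less than $q$ because $\lambda>0$, and put $\theta=H/(2t)=(q+c)/2$. By concavity, $H\sqrt D\le d+qy_*+\theta(D-t^2)$. This yields
\[
d+pbx+qay-H\sqrt D\ge b(p-\theta b)x+b(c-\theta b)y-\frac{q-c}2\,(y_*-y).
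\]
Since $y_*-y=\gamma b(1+O(b))y$ and $(q-c)/M=O(1)$, we obtain
\begin{equation}\label{eq:F}
\frac Fb\ge(p-\theta b)x+\Bigl(c-\theta b-\frac{q-c}M-O(b)\Bigr)y-(M+1)\,a\,\frac{x+y+xy}D .
\end{equation}

\smallskip\noindent\emph{Case 1: $y_*\le1/3$.}
Here $c\ge3k/4$. The inequality $b^2x^2+a^2y^2\ge2abxy$ gives $x+y+xy\le(x+y)D$. After this substitution in \eqref{eq:F}, the coefficient of $x$ is at least $n/8-O(1)$. The coefficient of $y$ is
\[
c(1-b/2)-n/4-O(1)\ge n/32-O(1).
\]
Both are positive for large $n$.

\smallskip
From now on let $y_*>1/3$. Then $H=k/t+qt\ge1.01\,n$ for large $n$. We have $t=(H+\sqrt{H^2-4kq})/(2q)$, and $\sqrt{1+x_*}$ is given by the same formula with $(l,p)$ in place of $(k,q)$. It follows that $x_*/y_*=1+O(1/n)$.

\smallskip\noindent\emph{Case 2: $y_*>1/3$ and $b\le b_0$, for a small absolute constant $b_0$.}
From $D\ge a^2(1+y)$ and $1+y\ge a^\gamma t^2$ we get
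\[
a\,\frac{x+y+xy}D\le(1+O(b))\Bigl(x+\frac y{t^2}\Bigr).
\]
Moreover,
\[
c-\frac{q-c}M-\frac{M+1}{t^2}=-\frac{P_1(M)}{Mt^2}>0
\]
by \eqref{eq:P}. Thus \eqref{eq:F} gives
\[
\frac Fb\ge\bigl(n/4-O(nb)-O(1)\bigr)x-O(nb)\,y .
\]
For large $n$ we have $x/y\ge b^\gamma/2\ge\sqrt b/2$. So $F>0$ if $b_0$ is small enough.

\smallskip\noindent\emph{Case 3: $y_*>1/3$ and $b_0\le b\le1/2$.}
Now $x$ and $y$ are both $y_*(1+O(1/n))$. Define $\xi>0$ by $1-\xi^2=2ab\,y_*/(1+y_*)$, so that $1/2\le\xi^2\le1-b_0/4$ and $D=\xi^2t^2(1+O(1/n))$. Using $Ht=d+qy_*$, we find
\[
\frac{2F}{n(2+y_*)}=(1-\xi)\Bigl(1-\frac{1+\xi}{4\xi^2}\Bigr)+O(1/n).
\]
For $\xi^2\ge1/2$ we have $(1+\xi)/(4\xi^2)<0.86$. Hence $F>0$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
The function $\mu$ in \eqref{eq:mu} lies in $W^{1,2}_{\rm loc}$ and satisfies weakly
\[
L\mu\ge H(1+\mu^2)-2d\,\mu\ge(H-d)\mu^2 .
\]
\end{lemma}
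\begin{proof}
We show that whenever a smooth function $\phi\ge\mu$ touches $\mu$ at $x_0$,
\begin{equation}\label{eq:visc}
\Delta\phi+(|A|^2+d)\phi\ge H(1+\phi^2)\qquad\text{at }x_0 .
\end{equation}
Continuous viscosity subsolutions of linear elliptic equations are distributional subsolutions \cite{Is}. A continuous function whose Laplacian is locally bounded below lies in $W^{1,2}_{\rm loc}$. So \eqref{eq:visc} implies the lemma.

Suppose first that $\mu(x_0)=\kappa_{\max}(x_0)$. Extend a corresponding unit eigenvector $e$ by parallel transport along geodesics from $x_0$. Then $\phi\ge A(e,e)$, with equality at $x_0$. Now \eqref{eq:visc} follows from Simons' identity
\[
\Delta A=H(A^2+\mathrm{Id})-(|A|^2+d)A .
\]

Otherwise, the supremum in \eqref{eq:mu} is attained at some $y_0\ne x_0$. Write $X=X(x)$, $Y=X(y)$ and $G=-\langle X,Y\rangle-1$. The function
\[
Z(x,y)=\phi(x)G+\langle\nu(x),Y\rangle
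\]
is nonnegative and vanishes at $(x_0,y_0)$, where we evaluate everything from now on. The inscribed ball at $x_0$ touches $\Sigma$ at $y_0$, so $\nu(y_0)=\nu(x_0)+\phi\,(Y-X)$.

Let $e_i$ be principal directions at $x_0$, and put $p_i=\langle e_i,Y\rangle$. The reflection exchanging $X$ and $Y$ maps $\nu(x_0)$ to $\nu(y_0)$. It therefore maps the $e_i$ to an orthonormal basis $\tilde e_i=e_i+p_i(X-Y)/G$ of $T_{y_0}\Sigma$. Use normal coordinates $x_i,y_i$ given by these two bases. The equation $\partial_{x_i}Z=0$ reads $G\phi_i=(\phi-\kappa_i)p_i$, so $\phi_ip_i\ge0$. From \eqref{eq:position} and $\langle\nu(x_0),Y\rangle=-\phi G$ we obtain
\begin{align*}
\Delta_xZ&=G\Delta\phi-2\sum_i\phi_ip_i+(d\,\phi-H)(1+G)+(|A|^2-H\phi)\phi G,\\
\Delta_yZ&=d\,\phi-H,\\
\partial_{x_i}\partial_{y_i}Z&=-\phi_ip_i-(\phi-\kappa_i)(1-p_i^2/G)=-(\phi-\kappa_i).
\end{align*}
Hence
\[
0\le\sum_i(\partial_{x_i}+\partial_{y_i})^2Z=G\bigl(\Delta\phi+(|A|^2+d)\phi-H(1+\phi^2)\bigr)-2\sum_i\phi_ip_i ,
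\]
which proves \eqref{eq:visc}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012).
\bibitem{AHLW} B. Andrews, X. Han, H. Li and Y. Wei, \emph{Non-collapsing for hypersurface flows in the sphere and hyperbolic space}, arXiv:1206.6240.
\bibitem{BS} P. B\'erard and R. Sa Earp, \emph{Lindel\"of's theorem for hyperbolic catenoids}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{Bre} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. 202 (2015).
\bibitem{Br} R. Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).
\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983).
\bibitem{DH} C. De Coster and P. Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions}, Elsevier, 2006.
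\bibitem{GMM} F. Gaia, R. Mazzeo and I. Miranda, \emph{Stable constant mean curvature hypersurfaces in $\HH^n$}, arXiv:2609.34283.
\bibitem{Hs} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces. I}, J. Differential Geom. 17 (1982).
\bibitem{INS} S. Ilias, B. Nelli and M. Soret, \emph{On the entropies of hypersurfaces with bounded mean curvature}, Math. Ann. 364 (2016).
\bibitem{Is} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995).
\bibitem{Ka} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. 131 (1990).
\bibitem{Mir} I. Miranda, \emph{Finite index constant mean curvature hypersurfaces in low dimensions}, arXiv:2604.06141.
\bibitem{Niu} G. Niu, \emph{On do Carmo's question: the properly embedded case}, arXiv:2611.08454.
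\bibitem{dS} A. M. da Silveira, \emph{Stability of complete noncompact surfaces with constant mean curvature}, Math. Ann. 277 (1987).
\bibitem{W1} Z. Wang, \emph{Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven}, arXiv:2609.19120.
\bibitem{W2} Z. Wang, \emph{Strongly stable CMC-one hypersurfaces in every hyperbolic space of dimension at least four}, arXiv:2609.22059.
\end{thebibliography}
\end{document}
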